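\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Commuting differential operators with polynomial coefficients
and spectral curves of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the orbits of the automorphism group of the first Weyl algebra on
solutions of the equation $Y^2=F(X)$, where $F$ is monic of degree $2g+1$.
We prove that there are uncountably many orbits for every $F$ if $g\le2$,
for generic $F$ if $g\le5$, and for a dense set of polynomials $F$ if $g$ is
arbitrary. We also prove that in every genus the pointed curves whose affine
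coordinate ring embeds in the Weyl algebra are dense in the moduli space.
\end{abstract}

\section{Introduction}

Let $A_1=\C[x][\partial]$, $\partial=\partial_x$, be the first Weyl algebra.
Its automorphisms permute the solutions of the equation
\begin{equation}\label{main}
 Y^2=F(X),\qquad F(z)=z^{2g+1}+c_{2g}z^{2g}+\dots+c_0,\qquad X,Y\in A_1 .
\end{equation}
By a solution we mean a pair of nonconstant commuting operators, and we
regard $F$ as a point of $\C^{2g+1}$. One would like to know for which $F$
solutions exist, and how many $Aut(A_1)$-orbits they form. Berest
conjectured that a generic curve of genus $g>1$ gives finitely many orbits
(see \cite{MZh}). Finiteness for one equation having a solution would imply
the Dixmier conjecture for $A_1$ \cite{GZ}.

The curve $w^2=F(z)$ is the {\it spectral curve} of the pair, and the
{\it rank} is the greatest common divisor of the orders of the operators in
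$\C[X,Y]$. Commutative rings of differential operators were classified by
Krichever \cite{K1} (see also \cite{KN}), but the classification does not
tell when the coefficients are polynomials. In $A_1$ rank one occurs only
for rational curves \cite{ML}. The first solutions of genus one are due to
Dixmier \cite{D}. Mironov \cite{M} found solutions for special curves of
every genus, and Mokhov \cite{Mo} did so for every rank $>1$.

Mironov and Zheglov \cite{MZh} proved that the orbit space is infinite for
every $F$ if $g=1$, and for a two-parameter family of curves in each higher
genus. Davletshina and Mironov \cite{DM} proved this for generic $F$ with
$g=2$. Oganesyan \cite{O} realized all curves of genus two by operators with
rational coefficients. For $g\ge3$ we know of no earlier result giving even
one solution of \eqref{main} for a Zariski dense set of polynomials $F$.

Our results are as follows.

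\begin{theo}\label{t1}
For every $g\ge1$ there is an irreducible constructible set
$Z_g\subset\C^{2g+1}$ of dimension $\min(2g+1,11)$ such that for $F\in Z_g$
equation \eqref{main} has a solution with ${\rm ord}\,X=12$,
${\rm ord}\,Y=12g+6$. In particular, $Z_g$ contains a nonempty Zariski open
subset of $\C^{2g+1}$ if $g\le5$. If $g\le2$, then $Z_g=\C^{2g+1}$.
\end{theo}

Up to an additive constant, $X=H^2-g(g+1)u$, where $H,u$ satisfy a
deformation of the commutation relations of $\partial_t$ and $\wp(t)$. The
simplest such pair in $A_1$ is $H=\partial^2+x^3+\alpha$, $u=-x$, which gives
the operators of Dixmier and Mironov. We use a ten-parameter deformation,
realized by operators of orders $6$ and $10$.

\begin{theo}\label{t2}
For $F\in Z_g$ the solutions of \eqref{main} form uncountably many
$Aut(A_1)$-orbits. Thus this holds for every $F$ if $g\le2$ and for generic
$F$ if $g\le5$.
\end{theo}

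A second construction works in all genera and is not confined to
hyperelliptic curves. Density below refers to the Euclidean topology.

\begin{theo}\label{t3}
Let $g\ge1$ be arbitrary.

{\rm(i)} The polynomials $F$ for which the solutions of \eqref{main} form
uncountably many $Aut(A_1)$-orbits are dense in $\C^{2g+1}$.

{\rm(ii)} The smooth pointed curves $(\Gamma,\infty)$ for which the
embeddings $\mathcal O(\Gamma\setminus\infty)\to A_1$ form uncountably many
$Aut(A_1)$-orbits are dense in the moduli space $\mathcal M_{g,1}$.
\end{theo}

So, for equation \eqref{main}, there is no genus in which Berest's
finiteness statement holds on a nonempty open set of coefficients. The
curves in Theorem \ref{t3} are small deformations of spectral curves of
elliptic solitons \cite{K2}, \cite{TV}. The density of the latter is due to
Colombo, Pirola and Previato \cite{CPP}. We need it together with a
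transversality property, and we derive both from real-normalized
differentials, following Grushevsky and Krichever \cite{GK}.

\begin{nt}
We do not prove that \eqref{main} is solvable for every $F$ when $g\ge3$.
For $g\ge6$ our results do not exclude that it has no solutions outside a
countable union of proper subvarieties of $\C^{2g+1}$.
\end{nt}

\section{Method of deformation of the Lam\'e operator}

For a polynomial $f$ and noncommuting $H,u$ define $f^{[k]}$ by
$f(H+\epsilon u)=\sum\epsilon^kf^{[k]}$. Since $H+\epsilon u$ commutes with
this sum,
\begin{equation}\label{id}
 [H,f^{[k]}]+[u,f^{[k-1]}]=0 .
\end{equation}
Put $a=\sum_{i=0}^3a_iH^i$ and $b=\sum_{i=0}^4b_iH^i$. Let $\U$ be the
algebra over $\Lambda_0=\C[a_0,\dots,a_3,b_0,\dots,b_4]$ with generators
$H,u,v$ and relations
\begin{equation}\label{rel}
 [H,u]=v,\qquad [H,v]=6u^2+a,\qquad [u,v]=b-a^{[1]} .
\end{equation}
It is graded by the {\it weights} $1,2,3,4-i,5-i$ of $H,u,v,a_i,b_i$. It is
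also filtered by the {\it orders} $6,10,15$ of $H,u,v$, and commutators lower
the order. There is an anti-involution $*$ fixing $H,u,\Lambda_0$, with
$v^*=-v$. From \eqref{rel} we get $[H,v^2-4u^3-ua-au]=2[u,[u,v]]$. Hence, by
\eqref{id},
$$
 \Omega_0=v^2-4u^3-ua-au+2b^{[1]}-2a^{[2]}
$$
commutes with $H$.

Algebras of this kind appear in the work of Etingof and Ginzburg \cite{EG}.
For $b_4\ne0$ the quotients of $\U$ used below are quantizations of the
Kleinian singularity $E_8$, cf.\ \cite{CBH}. The idea of representing such
algebras by differential operators is also known, see \cite{CB}, \cite{R}.
We give a direct proof of the statement we need. Denote by
$W_\nu\subset A_1$ the subalgebra generated by $x$, $x\partial$ and
$x\partial^2+(1-\nu)\partial$.

\begin{prop}\label{real}
Let $a_i,b_i,B_0\in\C$ and $b_4\ne0$. For some $\nu$ there are
$H,u,v\in W_\nu$ of orders $6,10,15$ which satisfy \eqref{rel} and
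$\Omega_0=B(H)$, where $B$ is a polynomial of degree $5$ with $B(0)=B_0$.
The principal symbols of the operators $H^iu^jv^l$, $l\le1$, are linearly
independent.
\end{prop}

\begin{proof}
Attach to the points $x=0,1,\infty$ the local coordinates $t=x,\,x-1,\,1/x$,
the integers $n=2,3,5$, and exponents $\lambda_1,\dots,\lambda_n$. At $x=0,1$
take $\lambda_1=0$, so that eight exponents remain free. Consider the sheaf
of algebras on $\mathbb P^1$ which consists of all regular differential
operators away from these points, and at each of them is generated by the
regular functions and
$$
 \theta=t\partial_t,\qquad
 \delta=t^{-1}(\theta-\lambda_1)\cdots(\theta-\lambda_n).
$$
We have $\delta\theta=(\theta+1)\delta$, while $t\delta$ and $[\delta,f]$ are
polynomials in $\theta$ with regular coefficients. So the stalk has the basis
$\theta^i\delta^j$, $i<n$, over the local ring. In particular, global
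sections lie in $W_\nu$, where $\nu$ is the second exponent at $0$. The
symbols of order $k$ form the line bundle $\mathcal O(d_k)$, where
$d_k=\lfloor k/2\rfloor+\lfloor k/3\rfloor+\lfloor k/5\rfloor-k$.

Write $k=6i+10j+15l+30m$ with $0\le i\le4$, $0\le j\le2$, $0\le l\le1$. Then
$d_k=m\ge-1$. Hence $H^1(\mathcal O(d_k))=0$, and every global symbol lifts
to a global operator. Let $p$ be the symbol of $\partial$ and put
$$
 \bar H=x^3(x-1)^4p^6,\quad \bar u=x^5(x-1)^7p^{10},\quad
 \bar v=2x^8(x-1)^{10}p^{15}.
$$
Since $\bar u^3/\bar H^5=x-1$, the monomials $\bar H^i\bar u^j\bar v^l$,
$l\le1$, form a basis of the global symbols. We have
$$
 \{\bar H,\bar u\}=\bar v,\quad \{\bar H,\bar v\}=6\bar u^2,\quad
 \{\bar u,\bar v\}=-10\bar H^4,\quad \bar v^2=4\bar u^3+4\bar H^5 .
$$
A symbol $f$ of order $k$ with $\{\bar H,f\}=0$ satisfies $f^6=c\bar H^k$, so
it is a multiple of a power of $\bar H$.

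Choose lifts $H,u$ and put $v=[H,u]$. Then $[H,v]-6u^2$ is a linear
combination of $1,H,H^2,H^3,u,Hu+uH,v$. Adding to $u$ a linear function of
$H$ we obtain $[H,v]=6u^2+a(H)+cv$. The Jacobi identity and \eqref{id} give
$[H,w]=c[u,v]$ for $w=[u,v]+a^{[1]}$. Write $w=b(H)+w'$, where either $w'=0$
or the symbol of $w'$ is not a multiple of a power of $\bar H$. In the second
case ${\rm ord}\,w'+5=24$, but there are no symbols of order $19$. Thus
$w'=0$, $c=0$, and \eqref{rel} holds with $b_4=-10$. As $\Omega_0$ commutes
with $H$, it equals $B(H)=4H^5+\dots$. We may also replace $H$ by
$H+\lambda_0$, which gives a ninth parameter.

It remains to show that $a_0,\dots,a_3,b_0,\dots,b_3,B(0)$ take arbitrary
values; rescaling by the weights then gives all $b_4\neq0$. Repeat the
construction over $\C[\hbar,\lambda]$, with $\hbar\partial$ in place of
$\partial$ and $\hbar^{-1}[\ ,\ ]$ in place of the commutator. The only other
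change is a factor $\hbar^2$ at the last two terms of $\Omega_0$. Give
$\hbar\partial$, $\hbar$ and the exponents degree $1$, give $\lambda_0$
degree $6$, and choose homogeneous lifts. Our nine coefficients, together
with $\hbar$, define a quasi-homogeneous map $\C^{10}\to\C^{10}$ with
positive weights. Such a map is finite, hence onto, if its zero fibre is the
origin. Once this is checked we may put $\hbar=1$.

At a point of the zero fibre $H,u,v$ are polynomials in $x,p$, and the
relations hold for the Poisson bracket. Taking the bracket of
$\Omega_0=B(H)$ with $u$ gives $B'=-2b$, so $v^2=4u^3+4H^5$. The form
$\varpi=(6H\,du-10u\,dH)/v$ then satisfies
$d\varpi=dH\wedge du/v=dp\wedge dx$. It is regular on the smooth part of the
surface $v^2=4u^3+4H^5$, which is a quotient of $\C^2$ by a finite group. So
it lifts to a regular form on $\C^2$. Consequently its pull-back under any
dominant morphism from a smooth surface is regular, as one checks on a
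finite covering.

The closed form $\varpi-p\,dx$ is thus regular for $x\ne0,1,\infty$, and
equals $r_0\,dx/x+r_1\,dx/(x-1)$ up to an exact form. In the chart $(t,\pi)$
defined by $\theta=\lambda_j+t\pi$ the functions $H,u,v$ are regular, and
$p\,dx=\theta\,dt/t$. Taking residues along $t=0$ we find that every
$-\lambda_j$ equals $r_0$, $r_1$ or $-r_0-r_1$, according to the point. Since
$\lambda_1=0$ at $x=0,1$, all exponents vanish. Then $b=-10(H-\lambda_0)^4$,
so $\lambda_0=0$.
\end{proof}

\begin{lemma}\label{free}
There is $\beta\in\Lambda_0[H]$ of weight $6$ and degree $5$, with
$\beta(0)=0$, such that $\Omega=\Omega_0-\beta(H)$ is central. The algebra
$\U$ is free over $\Lambda=\Lambda_0[\Omega]$ with the basis $H^iu^jv^l$,
$l\le1$.
\end{lemma}

\begin{proof}
By induction on the order, the monomials $H^iu^jv^l\Omega_0^m$, $l\le1$, span
$\U$ over $\Lambda_0$, and $*$ multiplies such a monomial by $(-1)^l$ modulo
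lower order. The element $[u,\Omega_0]$ is anti-invariant of weight $8$,
while $v\Omega_0$ has weight $9$. The same induction therefore gives
$[u,\Omega_0]=[u,\beta(H)]+N$, where $\beta(0)=0$ and $N$ is a
$\Lambda_0$-combination of antisymmetrized monomials $H^iu^jv$ with $j\ge1$.

In the realizations of Proposition \ref{real} we get $[u,(B-\beta)(H)]=N$.
By the independence of symbols, $B-\beta$ is constant and the coefficients of
$N$ vanish. This holds whenever $b_4\neq0$, so $N=0$, $\deg\beta=5$, and
$\Omega$ is central. The monomials $H^iu^jv^l$ span $\U$ over $\Lambda$. They
are independent because they are so in each realization, where
$\Omega=B_0$.
\end{proof}

\begin{prop}\label{lame}
Let $\gamma=g(g+1)$ and $X=H^2-\gamma u$. There is $Y\in\U$ of weight $2g+1$
such that $[X,Y]=0$ and $Y^2=F_g(X)$, where $F_g\in\Lambda[z]$ is monic of
degree $2g+1$ and homogeneous if $z$ has weight $2$.
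\end{prop}

\begin{proof}
Let $\Lambda_+\subset\Lambda$ be the ideal generated by $a_i,b_i,\Omega$. By
Lemma \ref{free}, the substitution $H=\partial_t$, $u=t^{-2}$ identifies
$\bar\U=\U/\Lambda_+\U$ with $\C[t^{-2},t^{-3}][\partial_t]$. The centralizer
of $\bar X=\partial_t^2-\gamma t^{-2}$ is classically known to be
$\C[\bar X]\oplus\C[\bar X]\bar Y$, where
$$
 \bar Y=t^{-2g-1}\prod_{j=0}^{2g}(t\partial_t+g-2j),\qquad
 \bar Y^2=\bar X^{2g+1}.
$$
Indeed, $t^{-d}P(t\partial_t)$ commutes with $\bar X$ exactly when
$P(s)(s-d+g)(s-d-g-1)=P(s-2)(s+g)(s-g-1)$. The operator $\bar Y$ has no term
of order $2g$, so it lies in $\bar\U$, and $\bar Y^*=\bar Y$ by uniqueness.

Denote by $\U_d^\pm$, $\bar\U^\pm_d$ the eigenspaces of $*$ in weight $d$.
Counting monomials gives $\dim\bar\U_d^+=\lfloor d/2\rfloor+1$ and
$\dim\bar\U^-_{d+2}=\lfloor(d+1)/2\rfloor$. For $d\le2g$ the kernel of
${\rm ad}\,\bar X:\bar\U^+_d\to\bar\U^-_{d+2}$ has dimension $1$ if $d$ is
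even and $0$ if $d$ is odd, so this map is onto. By induction on the weight,
$[X,\U_d^+]=\U^-_{d+2}$ for $d\le2g$.

Lift $\bar Y$ to $\tilde Y\in\U^+_{2g+1}$. Then $[X,\tilde Y]=\sum\ell_iw_i$
with $\ell_i\in\Lambda_+$ and anti-invariant $w_i$ of weight at most $2g+2$.
Thus $w_i=[X,y_i]$, and $Y=\tilde Y-\sum\ell_iy_i$ commutes with $X$. If a
homogeneous element commutes with $X$, so does its leading term in
$(\Lambda_+^m/\Lambda_+^{m+1})\otimes\bar\U$. Successive subtraction shows
that it lies in $\Lambda[X]\oplus\Lambda[X]Y$. In particular
$Y^2=P_1(X)Y+P_0(X)$, and it remains to replace $Y$ by $Y-P_1(X)/2$.
\end{proof}

\noindent{\bf Examples.} Let all parameters except $a_0,b_0,b_1,\Omega$
vanish. Then
$$
 \Omega=v^2-4u^3-2a_0u+2b_1u+2b_0H+b_1H^2 .
$$
For $b_0=b_1=0$ we can take $H=\partial_t$, $u=\wp(t)$, $a_0=-g_2/2$,
$\Omega=-g_3$, and $F_g$ is the spectral polynomial of the Lam\'e operator
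\cite[Ch.~23]{WW}. In this case
\begin{equation}\label{F1}
 F_1=z^3+\tfrac12a_0z+\tfrac14\Omega .
\end{equation}
For $g=2$ and arbitrary $b_0,b_1$ we claim that
\begin{equation}\label{F2}
 F_2=(z^2+6a_0)\left(z^3+\tfrac94(2a_0+b_1)z-\tfrac{27}4\Omega\right)
 +\tfrac{81}4b_0^2 .
\end{equation}
At $b_0=b_1=0$ this is the Lam\'e polynomial. By homogeneity the remaining
terms have the form $b_1(m_1z^3+m_2a_0z+m_3\Omega)+m_4b_1^2z+m_5b_0^2$. Use
the one-dimensional representations in which $H,u,b_1$ are arbitrary numbers,
$$
 v=0,\quad a_0=-6u^2,\quad b_0=-b_1H,\quad z=H^2-6u,\quad
 \Omega=8u^3-b_1(z+4u).
$$
The case $b_1=0$ and homogeneity give $Y=H\big((z+3u)(z-6u)+\mu b_1\big)$
with a constant $\mu$. The coefficients of $b_1$ and $b_1^2$ in $Y^2=F_2(z)$
are
$$
 2\mu(z+3u)(z^2-36u^2)=\tfrac{27}4(z+4u)(z^2-36u^2)+m_1z^3-6m_2u^2z+8m_3u^3
$$
and $\mu^2H^2=m_4z+m_5H^2$. Hence $\mu=\frac92$, $m_1=\frac94$,
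$m_2=\frac{27}2$, $m_3=m_4=0$, $m_5=\frac{81}4$, which proves \eqref{F2}.

\section{Proof of Theorems 1.1--1.3}

\subsection{Proof of Theorem \ref{t1}}

Consider the quasi-homogeneous map
\begin{equation}\label{map}
 \C^{11}\to\C^{2g+1},\qquad (a_i,b_i,\Omega,z_*)\mapsto F_g(z-z_*),
\end{equation}
and let $Z_g$ be the image of the set $b_4\ne0$. By Propositions \ref{real}
and \ref{lame}, for $F\in Z_g$ the pair $X+z_*$, $Y$ is a solution of
\eqref{main} of the required orders, contained in some $W_\nu$.

For $g=2$ restrict \eqref{map} to the variables
$z_*,a_0,b_0,b_1,\Omega,b_4$ and adjoin $b_4$ to the target. By \eqref{F2}
the zero fibre of the resulting map $\C^6\to\C^6$ is the origin. So this map
is finite and onto, and $Z_2=\C^5$. For $g=1$ use $z_*,a_0,\Omega,b_4$ and
\eqref{F1} in the same way. It remains to prove the following.

\begin{prop}
For $g\ge3$ the image of \eqref{map} has dimension $\min(2g+1,11)$.
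\end{prop}

\begin{proof}
We expand $F_g$ near the trigonometric Lam\'e operator, where it has $g$
double roots, and follow the midpoints and the widths of the gaps which open
there.

\smallskip
{\it Step 1. A representation by infinite matrices.} The following is a
noncommutative version of the Fourier expansion of $\wp$ on the Tate curve.
Let $R=\C[[\alpha_0,\dots,\alpha_3,q_0,\dots,q_5]]$, with maximal ideal $\m$,
and let $R\langle s\rangle$ be the $\m$-adic completion of $R[s]$. Put
$$
 \alpha(s)=\sum_{i\le3}\alpha_is^i,\qquad \bar q(s)=\sum_{i\le5}q_is^i,\qquad
 a=-\tfrac1{24}+\alpha .
$$
Given $h,u_0,u_2,u_3,\ldots\in R\langle s\rangle$, $u_1=1$ and
$q\in\m R\langle s\rangle$, define matrices indexed by $\mathbb Z$ by
$H={\rm diag}\,(h(s+i))$ and
$$
 u_{ij}=u_{i-j}\left(s+\tfrac{i+j}2\right),\qquad
 u_{ji}=u_{ij}\prod_{l=j}^{i-1}q\left(s+l+\tfrac12\right)\qquad(i\ge j).
$$
Their products converge $\m$-adically. Formally, conjugation by a diagonal
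matrix makes $u$ symmetric. So in every $*$-invariant expression in $H,u$ the
entries $ji$ and $ij$ are related as they are in $u$.

Write $f^\pm=f(s\pm\frac12)$ and $\omega=h^+-h^-$. Let $O(q^k)$ denote terms
containing at least $k$ shifts of $q$ as factors. With $v=[H,u]$, the second
relation \eqref{rel} is equivalent to
\begin{gather}
 6u_0^2+6(q^++q^-)+a(h)+O(q^2)=0,\label{e0}\\
 \omega^2=6(u_0^++u_0^-)+6u_2^+q(s+1)+6u_2^-q(s-1)+O(q^2),\label{e1}
\end{gather}
and, for $m\ge2$,
\begin{multline}\label{em}
 \Big(\big(h(s+\tfrac m2)-h(s-\tfrac m2)\big)^2
 -6u_0(s+\tfrac m2)-6u_0(s-\tfrac m2)\Big)u_m\\
 =6\sum_{0<k<m}u_k(s+\tfrac{m-k}2)\,u_{m-k}(s-\tfrac k2)+O(q).
\end{multline}
By the Jacobi identity and \eqref{id}, it implies that $[u,v]+a^{[1]}$
commutes with $H$ and hence is diagonal. So the third relation reduces to
\begin{equation}\label{eb}
 2(\omega q)^+-2(\omega q)^-+a'(h)u_0+O(q^2)=b(h).
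\end{equation}
Modulo $\m$ a solution is $h=s$, $u_0=\frac1{12}$, $u_m=m$, $q=b=0$.

This solution extends uniquely to one with $h(0)=0$,
$q\equiv\bar q\pmod{s^6}$ and $\deg b\le4$. Indeed, suppose that the terms of
degree $<N$ in the parameters are known. For the terms of degree $N$,
equation \eqref{eb} prescribes the polynomial $2(q^+-q^-)-b(s)$, and this
determines $q$ and $b$. Then \eqref{e0} determines $u_0$, equation \eqref{e1}
determines $\omega$ and $h$, and \eqref{em} determines $u_2,u_3,\dots$,
because $m^2-1\ne0$. The case $N=1$ shows that $q\equiv\bar q\pmod{\m^2}$.

We obtain a representation of $\U$. The matrix $\Omega$ commutes with $H$ and
$u$, so it is diagonal with $1$-periodic entries, that is, a scalar in $R$.
This gives a homomorphism $\Lambda\to R$. Let $F\in R[z]$ be the image of
$F_g$.

\smallskip
{\it Step 2. The widths of the gaps.} Put $z_k=k^2/4-\gamma/12$. We show
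that
\begin{equation}\label{fact}
 F=(z-e_0)\prod_{k=1}^g\big((z-e_k)^2-\Delta_k\big),\qquad e_k\in z_k+\m,
\end{equation}
where, with nonzero constants $C_k$,
\begin{equation}\label{gap}
 \Delta_k\equiv C_k\prod_{l=0}^{k-1}\bar q\left(l-\tfrac{k-1}2\right)
 \pmod{\m^{k+1}}.
\end{equation}
Fix $0\le k\le g$, put $s=\epsilon-k/2$, $z=z_k+\zeta$, and work over
$R'=R[[\epsilon,\zeta]]$. Our matrices act on columns whose entries tend to
zero as $i\to-\infty$. Modulo the maximal ideal, $X-z$ is triangular with
diagonal entries $i(i-k)$. So we can eliminate all unknowns in $(X-z)\psi=0$
except $\psi_0,\psi_k$. Let $S$ be the resulting Schur complement. For $k=0$
it is a scalar congruent to $\epsilon^2-\zeta$ modulo $\m$. For $k\ge1$ it is
a $2\times2$ matrix with
$$
 S_{00}\equiv\epsilon^2-k\epsilon-\zeta,\qquad
 S_{kk}\equiv\epsilon^2+k\epsilon-\zeta\pmod\m,
$$
and the symmetry of Step 1 gives
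$$
 S_{0k}=Q_kS_{k0},\qquad
 Q_k=\prod_{l=0}^{k-1}q\left(\epsilon+l-\tfrac{k-1}2\right).
$$

The entry $S_{k0}$ is a unit. Indeed, modulo $\m$ the matrix $X+\gamma/12$
represents $(t\partial_t)^2-\gamma t/(1-t)^2$ in the basis $t^{s+i}$. This
operator has the eigenfunction
$t^s\,{}_2F_1\big({-g},g+1;2s+1;\frac t{t-1}\big)$ with eigenvalue $s^2$. Its
coefficient at $t^{s+k}$ has a pole at $2s=-k$, because $k\le g$. On the
other hand, this coefficient equals $-S_{k0}/(k(2s+k))$, taken at
$\zeta=\epsilon^2-k\epsilon$.

Consequently, for each $k$ the kernel of $X-z$ over $R'/(\det S)$ is free of
rank one, and $Y$ acts on it by a scalar $w$ with $w^2=F(z)$. By Weierstrass
preparation, $\det S$ is a unit times $(\epsilon-\epsilon_0)^2-G$, where
$\epsilon_0,G\in R[[\zeta]]$. Modulo $\m$ the series $G$ has order $1$ if
$k=0$ and order $2$ otherwise. Write $w=w_0+w_1(\epsilon-\epsilon_0)$ with
$w_0,w_1\in R[[\zeta]]$. Then $w_0w_1=0$.

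Modulo $\m$ the diagonal entries of $Y$ are $y(s+i)$, where
$y(s)^2=F(s^2-\gamma/12)$, so $y$ is an odd polynomial. On the branches
$\zeta=\epsilon^2\mp k\epsilon$ we have $w\equiv y(\epsilon\mp k/2)$, which
changes sign under $\epsilon\mapsto-\epsilon$. Hence $w_1\ne0$, $w_0=0$ and
$F=w_1^2G$. This holds for $k=0,\dots,g$, and $\deg F=2g+1$. Therefore each
$w_1$ is a unit, and \eqref{fact} follows by Hensel's lemma.

We also see that for $k\ge1$ the singular scheme of the curve $\det S=0$
over $R$ is ${\rm Spec}\,R/(\Delta_k)$, and that $z=e_k$ on it. Take
$S_{00},S_{kk}$ as coordinates in place of $\epsilon,\zeta$. Since
$Q_k\in\m^kR'$, the function $\det S=S_{00}S_{kk}-S_{k0}^2Q_k$ has a unique
critical point, at which $S_{00},S_{kk}\in\m^k$ and $\epsilon,\zeta\in\m$.
Its critical value generates the ideal $(\Delta_k)$. This gives \eqref{gap}.

\smallskip
{\it Step 3. The midpoints.} We compute $e_k$ in the quotients
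$$
 R_0=R/(\m^2,q_0),\qquad R_i=\C[\alpha_i,q_5]/(\alpha_i^2,q_5^2),\quad i=1,3,
$$
where in $R_1,R_3$ the other variables are set to zero. Over these rings all
terms $O(q^2)$ vanish. Put
$$
 \chi=h^2-\gamma u_0,\qquad r=q/(\chi^+-\chi^-),\qquad
 \phi=\chi-\gamma^2(r^+-r^-).
$$
Here $r$ is a polynomial. Over $R_0$ it equals $q/(2s)$, and $q(0)=0$. Over
$R_1,R_3$ the numerator is divisible by $q_5s^5$, and modulo $q_5$ the
denominator is $2s$ plus a multiple of $\alpha_i$.

The matrix $X$ is a lower triangular matrix with diagonal $\chi(s+i)$,
perturbed by the superdiagonal $-\gamma q(s+i+\frac12)$. The first order
perturbation formula is exact here. It shows that, after $\epsilon$ is
inverted, $X$ has eigenvectors with eigenvalues $\phi(\epsilon\mp k/2)$,
normalized by $\psi_0=1$ and $\psi_k=1$ respectively. So $\det S$ vanishes at
these values of $z$. By Weierstrass preparation in $\zeta$, it is a unit
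times $(z-\phi(\epsilon-k/2))(z-\phi(\epsilon+k/2))$ if $k\ge1$, and a unit
times $z-\phi(\epsilon)$ if $k=0$. Hence over these rings $\Delta_k=0$ and
$e_k=e(k)$, where $e(k)=\phi(\epsilon(k)+k/2)$ and $\epsilon(k)$ is the
solution of the polynomial equation
$$
 k^{-1}\big(\phi(\epsilon+k/2)-\phi(\epsilon-k/2)\big)=0 .
$$
Modulo $\m$ this equation reads $2\epsilon=0$, so $e(k)$ is an even
polynomial in $k$.

Give $s,k$ degree $1$ and $\alpha_i,q_i$ degree $-i$. The recursion of Step 1
shows that $q,u_m,\omega$ have degree $\le0$, $h$ has degree $\le1$, and
$b(h)$ has degree $\le-1$. So $\phi$ and $e(k)$ have degree $\le2$, and the
part of degree $2$ of $\phi$ is that of $h^2$. In the rest of this paragraph
the letters denote these top parts, for which shifts disappear and
differences become derivatives. Put $\sigma=\sqrt{-24a(h)}=1-12\alpha(h)$.
Equations \eqref{e0}--\eqref{eb} give $\omega=dh/ds$ and
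$$
 u_0=\frac\sigma{12}-\frac{12q}\sigma,\quad u_2=\frac2\sigma+O(q),\quad
 \omega^2=\sigma-\frac{120q}\sigma,\quad
 \frac d{dh}\left(2\sigma q-\frac{\sigma^3}{432}\right)=b(h).
$$
Thus $\sigma q$ is a polynomial of degree $\le5$ in $h$, and the
normalization of $q$ gives $\sigma q=\bar q(h)$. Therefore
$$
 \frac{ds}{dh}=\sigma^{-1/2}+60\,\bar q(h)\sigma^{-7/2}
 =1+6\alpha(h)+60\bar q(h)+2520\,\alpha(h)\bar q(h).
$$
The equation for $\epsilon(k)$ becomes
$h(\epsilon+k/2)=-h(\epsilon-k/2)$. So the top part of $e(k)$ is $\varrho^2$,
where $k=\int_{-\varrho}^{\varrho}(ds/dh)\,dh$.

Finally, by uniqueness in Step 1, $\phi$ does not change if we change the
signs of $s$ and of all $\alpha_i,q_i$ with odd $i$. We conclude:
\begin{itemize}
\item[(A)] over $R_0$, the coefficient of $\alpha_i$ or $q_i$ in $e(k)$ is
zero for odd $i$, and has degree exactly $i+2$ in $k$ for even $i$;
\item[(B)] over $R_i$, $i=1,3$, the coefficient of $\alpha_iq_5$ in $e(k)$
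has degree exactly $i+7$.
\end{itemize}

{\it Step 4. Independence.} Let $g'=\min(g,5)$. Define
$E_0,\dots,E_g\in R[[z_*]]$ by
$$
 z_*+e_k-z_k=\sum_{j=0}^gE_jk^{2j},\qquad k=0,\dots,g .
$$
Subtract from each $E_j$ the constant multiple of $\Delta_1$ which removes
its linear term in $q_0$. This does not affect the images in $R_0,R_1,R_3$.
All $E_j,\Delta_k$ are algebraic over the field generated by the coefficients
of $F(z-z_*)$. So it suffices to prove that the lowest homogeneous parts
$\bar E_0,\dots,\bar E_{g'},\bar\Delta_1,\dots,\bar\Delta_{g'}$, for the
usual degree, are algebraically independent.

By (A), $\bar E_3$ is a nonzero multiple of $q_4$. By \eqref{gap}, the
$\bar\Delta_k$ generate the same field as $q_0$ and the products
$\bar q(s)\bar q(-s)$, $s=\frac12,1,\dots,\frac{g'-1}2$. At $\bar q=1+s^3$
the derivatives of such a product with respect to $q_2,q_1,q_3,q_5$ are
$2s^2,-2s^4,-2s^6,-2s^8$. By the Vandermonde determinant,
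$\bar E_3,\bar\Delta_1,\dots,\bar\Delta_{g'}$ are independent functions of
the $q_i$ alone.

Next, by (A), the linear forms $\bar E_2,\bar E_1,\bar E_0$ involve the new
variables $\alpha_2,\alpha_0,z_*$ in turn, and do not involve
$\alpha_1,\alpha_3$. By (A) and (B), the forms $\bar E_4,\bar E_5$, when
present, are quadratic. The first contains $\alpha_1q_5$. The second contains
$\alpha_3q_5$ but not $\alpha_1q_5$. So their Jacobi matrix with respect to
$\alpha_1,\alpha_3$ has full rank at a generic point. The whole Jacobi matrix
is block triangular, with diagonal blocks of generically full rank.
\end{proof}

This completes the proof of Theorem \ref{t1}.

\subsection{Proof of Theorems \ref{t2}, \ref{t3}}

We shall allow rational coefficients with singularities of the simplest
kind. Let $\tau\in\C[x]$ have simple nonzero roots $x_1,\dots,x_n$, $n\ge0$.
Denote by $\mathcal D_i\subset\C(x)[\partial]$ the ring of operators regular
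at $x_i$. Call a subalgebra of $W_\nu[\tau^{-1}]$ {\it admissible} if there
is $\rho\in\C(x)$, regular at all $x_i$, such that right multiplication by
its elements preserves each of the modules
\begin{equation}\label{adm}
 \mathcal D_i+\mathcal D_i\,\tau^{-1}(\partial+\rho).
\end{equation}
The solutions of Theorem \ref{t1} generate admissible algebras, with
$\tau=1$. We now show that $\mathcal O(\Gamma\setminus\infty)$ has an
admissible realization for a dense set of curves. Both theorems will then
follow from Lemma \ref{orb}.

An {\it $\hbar$-structure} on $(\Gamma,\infty)$ consists of an effective
divisor $D=\infty+D'$ of degree $n>2g-2$ with $\infty\notin D'$, functions
$\xi,\eta$ with polar divisors $2D,3D$, and a function $\kappa\in L(D)$, such
that
\begin{equation}\label{str}
 \eta^2=\xi^3+(1+\hbar\kappa)\xi,\qquad
 \kappa\xi+\eta\in L(2D+\infty)\setminus L(2D).
\end{equation}
The second condition says that $\kappa+\eta/\xi$ is regular on $D'$ and has a
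simple pole at $\infty$. Let $\mathcal T$ be either the space of polynomials
$F\in\C^{2g+1}$ with simple roots or the Teichm\"uller space of pointed
curves of genus $g$.

\begin{prop}\label{dense}
A dense set of curves in $\mathcal T$ carry a $0$-structure which is a limit
of $\hbar$-structures with $\hbar\ne0$ on curves in $\mathcal T$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the manifold of triples $(\Gamma,\omega_1,\omega_2)$ with
$\Gamma\in\mathcal T$, $\omega_1\in H^0(K_\Gamma)$,
$\omega_2\in H^0(K_\Gamma(2\infty))$. Its dimension is
$\dim\mathcal T+2g+1$. The periods of $\omega_1,\omega_2$ define locally a
map $\mathcal X\to\C^{4g}$. Call a triple {\it good} if
$\omega_1(\infty)\ne0$ and this map is a submersion at it. This property is
unchanged by rescaling $\omega_1,\omega_2$ or by adding a multiple of
$\omega_1$ to $\omega_2$.

A hyperelliptic triple with $\omega_i=P_i\,dz/w$ is good if $P_1,P_2$ are
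coprime of degrees $g-1$, $g$. To see this we use the standard computation of
Whitham theory. Along a tangent vector preserving the periods,
$\dot\omega_i=d(R_i/w)$ with polynomials $R_1,R_2$ of degrees at most $g$,
$g+1$. At each root $e_j$ of $F$ we have $R_i(e_j)=-P_i(e_j)\dot e_j$. So
$R_1P_2-R_2P_1$ has $2g+1$ roots and degree at most $2g$, and is zero. Thus
$R_i=\ell P_i$ with $\deg\ell\le1$, and $\ell$ determines the vector. The
kernel has dimension at most $2$, while $\dim\mathcal X=4g+2$, which proves
the claim. Such a triple is then also good for the Teichm\"uller space.

Fix a local parameter $\epsilon$ at $\infty$. There are unique
$\sigma_1,\sigma_2\in H^0(K_\Gamma(2\infty))$ with real periods and principal
parts $d\epsilon/\epsilon^2$, $i\,d\epsilon/\epsilon^2$. The curves for which
$(\Gamma,\sigma_2-i\sigma_1,\sigma_1)$ is not good form a real analytic
subset of the connected manifold $\mathcal T$. This subset is proper. Indeed,
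let all roots of $F$ be real. Up to a common real factor,
$\sigma_1=P_-\,dz/w$ and $\sigma_2=iP_+\,dz/w$, where $P_\pm$ is the real
monic polynomial of degree $g$ for which $P_\pm dz/w$ has zero integrals over
the $g$ bounded intervals with $\pm F>0$. It has one root in each of these
intervals. The roots of $P_+$ and $P_-$ thus interlace, so $P_+-P_-$ has
degree $g-1$ and is coprime to $P_-$.

Start from any curve outside this analytic subset, and approximate the
classes of $\sigma_1,\sigma_2$ by rational classes $\mu_1,\mu_2$. Since the
period map is a submersion, there is a nearby good triple with
$[\omega_1]=\mu_2-i\mu_1$ and $[\omega_2]=\mu_1$. For a sufficiently divisible
$N$ the integral $\int_\infty\omega_1$ defines a map
$f:\Gamma\to E=\C/N^{-1}\mathbb Z[i]$ of degree $n>2g-2$, unramified at
$\infty$. Write $E$ as $\eta^2=\xi^3+\xi$, rescale $\omega_1$ to
$f^*(d\xi/2\eta)$, and put $D=f^*(0)$.

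The space $f^*H^1(E,\C)$ has the bases $\mu_1,\mu_2$ and
$[\omega_1],[\xi\omega_1]$. Replacing $\omega_2$ by a linear combination of
$\omega_2$ and $\omega_1$, we may therefore write
\begin{equation}\label{om}
 \omega_2=d\kappa+\xi\omega_1=d(\kappa+\eta/\xi)+\xi^{-1}\omega_1
\end{equation}
with a meromorphic function $\kappa$. Then $(D,\xi,\eta,\kappa)$ is a
$0$-structure.

Now vary $\Gamma$, $D'$, $\hbar$ and $\xi\in L(2D)$, $\eta\in L(3D)$,
$\kappa\in L(D)$ near this structure. By Riemann--Roch these data form a
manifold of dimension $\dim\mathcal T+7n+3-3g$. Conditions \eqref{str} impose
$(6n+1-g)+(n-1)$ equations. So the set of solutions has local dimension at
least $\dim\mathcal T+3-2g$.

A nearby solution with $\hbar=0$ gives a nearby map to $E$ and, by
\eqref{om}, a triple in $\mathcal X$ with the same periods as before. The
triple determines the solution up to adding a constant to $\kappa$. Since our
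triple is good, such solutions form a set of dimension at most
$(\dim\mathcal T+1-2g)+1$. Hence there are solutions with $\hbar\ne0$
arbitrarily close to the given one.
\end{proof}

\begin{prop}\label{ops}
Suppose that $(\Gamma,\infty)$ has an $\hbar$-structure with $\hbar\ne0$
sufficiently close to a given $0$-structure. Then
$\mathcal O(\Gamma\setminus\infty)$ is isomorphic to an admissible algebra,
and a function with a pole of order $m$ corresponds to an operator of order
$2m$.
\end{prop}

\begin{proof}
We use the usual correspondence between commuting operators and bundles
\cite{K1}, \cite{KN}. The connection below is a form of the linear system of
the second Painlev\'e equation \cite{FN}, and the second frame corresponds to
a chart of Okamoto's space of initial values \cite{Ok}.

Define a rank two bundle $\mathcal V$ on $\Gamma\times\C_x$ by the frame
$\psi,\phi$ outside $D$ and the frame $\psi$,
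$\tilde\phi=-\xi\phi+\eta(1+x/\xi)\psi$ near $D$. Let $\theta=x\partial$ act
on its sections by the Leibniz rule and
$$
 \hbar\theta\psi=\eta\psi+(x-\xi)\phi,\qquad
 \hbar\theta\phi=(x^2+\xi x+\xi^2+1+\hbar\kappa)\psi-\eta\phi .
$$
Using \eqref{str} we find in the second frame
\begin{equation}\label{con}
\begin{aligned}
 \hbar\theta\psi&=\frac{\eta x^2}{\xi^2}\psi+\Big(1-\frac x\xi\Big)\tilde\phi,\\
 \hbar\theta\tilde\phi&=\Big(\frac{\eta^2}{\xi^3}x^3+\frac{1+\hbar\kappa}\xi x^2
 +x+\hbar\Big(\kappa+\frac\eta\xi\Big)x\Big)\psi-\frac{\eta x^2}{\xi^2}\tilde\phi .
\end{aligned}
\end{equation}
So the only singularity along $\Gamma$ is a simple pole at $\infty$, coming
from the term $\hbar(\kappa+\eta/\xi)x$. At $x=0$ the matrix of $\theta$ has
square zero. Hence $\delta=x^{-1}\theta^2=x\partial^2+\partial$ also acts.
For any line bundle $\mathcal N$ on $\Gamma$, the algebraic sections of
$\mathcal F_0=\mathcal V\otimes\mathcal N$ over
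$(\Gamma\setminus\infty)\times\C$ thus form a $W_0$-module $M$, on which
$\mathcal O(\Gamma\setminus\infty)$ acts by endomorphisms.

Take $\deg\mathcal N=g-1-n$. The section $\psi$ gives an exact sequence
$0\to\mathcal N\to\mathcal F_0\to\mathcal N(2D)\to0$. Its connecting map
$H^0(\mathcal N(2D))\to H^1(\mathcal N)$ is an $n\times n$ matrix of degree
at most one in $x$. Let $\tau(x)$ be the determinant. We claim that for a
suitable $\mathcal N$ it has $n$ simple nonzero roots.

This is an open condition, so it suffices to check it for the $0$-structure.
There $\mathcal V$ is pulled back by $f=(\xi,\eta):\Gamma\to E$, and the
right-hand sides above define an endomorphism with square $x^3+x$. Let
$x=\xi(P)$, where $P\in E$ and $2P\ne0$. The components of $\psi$ in the two
eigenbundles have simple zeros at $P$ and $-P$ respectively, and no others.
So $\mathcal V|_x=f^*\mathcal O(P)\oplus f^*\mathcal O(-P)$, where $-P$ is
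the opposite point of $E$. Thus $\tau(\xi(P))=0$ exactly when one of the
bundles $\mathcal N\otimes f^*\mathcal O(\pm P)$ lies on the theta divisor in
${\rm Pic}^{g-1}\Gamma$.

The pull-back of the theta divisor under
$P\mapsto\mathcal N\otimes f^*\mathcal O(P)$ has degree $n$
\cite[Lemma 12.3.1]{BL}. By Kleiman's transversality theorem
\cite[III.10.8]{Ha} it consists of $n$ distinct points $P_i$ for generic
$\mathcal N$. Twisting $\mathcal N$ by the pull-back of a line bundle of
degree zero translates these points. So we can make the $\xi(P_i)$ distinct,
finite and different from $0,\pm\sqrt{-1}$. As $\tau\not\equiv0$ and
$\deg\tau\le n$, the claim follows.

Return to $\hbar\ne0$. On $\Gamma\times\C$ we now have $H^0(\mathcal F_0)=0$
and $H^1(\mathcal F_0)\cong\C[x]/(\tau)$. With a local parameter $\epsilon$
at $\infty$, modify $\mathcal F_0$ at $\infty$ to
$$
 \mathcal F_{2j}=\langle\epsilon^{-j}\psi,\epsilon^{-j}\tilde\phi\rangle,\qquad
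 \mathcal F_{2j+1}=\langle\epsilon^{-j-1}\psi,\epsilon^{-j}\tilde\phi\rangle,
$$
and filter $M$ by $M_j=H^0(\mathcal F_j)$. Each
$G_j=\mathcal F_j/\mathcal F_{j-1}$ is isomorphic to $\C[x]$. By \eqref{con},
$\theta$ maps $G_j$ to $G_{j+1}$. It acts as a nonzero constant for odd $j$
and as a nonzero constant times $x$ for even $j$. So $\delta$ maps $G_j$
isomorphically onto $G_{j+2}$, and $\bigoplus_{j\ge1}G_j$ is free of rank one
over ${\rm gr}\,W_0=\C[x,xp,xp^2]$.

For large $j$ we have an exact sequence
$$
 0\to M_j\to\mathcal F_j/\mathcal F_0\to\C[x]/(\tau)\to0 .
$$
Hence ${\rm gr}\,M$ is a homogeneous ideal of ${\rm gr}\,W_0$ with colength
one over each root $x_i$ and zero elsewhere. As $x_i\ne0$, this ideal is
$(\tau,xp,xp^2)$. Choose $\Psi\in M_1$ and $\Phi\in M_2$ with symbols $\tau$
and $xp$. Then $\tau\Phi=(\theta+\rho_0)\Psi$ with $\rho_0\in\C[x]$. The
module $M[\tau^{-1}]$ is free over $W_0[\tau^{-1}]$ with generator $\Psi$,
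and the localization of $M$ at $x_i$ is $\mathcal D_i\Psi+\mathcal D_i\Phi$.
This is the module \eqref{adm} with $\rho=\rho_0/x$, applied to $\Psi$.

For $\varphi\in\mathcal O(\Gamma\setminus\infty)$ define $L_\varphi$ by
$\varphi\Psi=L_\varphi\Psi$. Multiplication by $\varphi$ becomes right
multiplication by $L_\varphi$. So $\varphi\mapsto L_\varphi$ is an
isomorphism onto an admissible algebra. The order of $L_\varphi$ is read off
from the filtration.
\end{proof}

It remains to remove the poles and to distinguish orbits. The modules
\eqref{adm} are the simplest local models of ideals of the Weyl algebra,
cf.\ \cite{BW}. We remove the poles by a Darboux transformation with values
in pseudo-differential operators. The comparison of degrees at the end of the
proof follows \cite{DM} and \cite{GZ}.

\begin{lemma}\label{orb}
Let $\mathcal B$ be an admissible algebra and let $L\in\mathcal B$ have
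positive order. There is a family of embeddings $\mathcal B\to A_1$ under
which the images of $L$ lie in uncountably many $Aut(A_1)$-orbits.
\end{lemma}

\begin{proof}
The elements $\mathsf p=x\partial^2-\nu\partial$ and
$\mathsf q=\partial^{-1}$ of $\C[x][\partial^{\pm1}]$ satisfy
$[\mathsf p,\mathsf q]=1$, so they generate a copy $\mathcal A$ of $A_1$. It
contains $x\partial=\mathsf{pq}+\nu$, hence also $\C[x][\partial^{-1}]$.

Let $P$ be any polynomial such that $P+\rho+\tau''/\tau'$ vanishes at all
$x_i$; for $\tau=1$ there is no condition. The substitution
$\partial\mapsto\partial+P$, which we write as $B\mapsto B_P$, preserves
$W_\nu[\tau^{-1}]$ and replaces $\rho$ by $\rho_1=\rho+P$. Put
$$
 K=\tau\partial-\tau'=\tau^2\,\partial\,\tau^{-1},\qquad
 \iota_P(B)=K^{-1}B_PK\in\C(x)((\partial^{-1})).
$$
We show that $T=\iota_P(B)$ lies in $\mathcal A$ for every $B\in\mathcal B$.

By the choice of $P$, the monic operator
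$$
 J=\tau^{-1}(\partial+\rho_1)K=\partial^2+\rho_1\partial-(\tau''+\rho_1\tau')/\tau
$$
lies in $\mathcal D_i$. Admissibility gives
$JT\in\mathcal D_iK+\mathcal D_iJ\subset\mathcal D_i$. So the coefficients of
$T=J^{-1}(JT)$ are regular at every $x_i$, and hence are polynomials.
Dividing $B_PK$ by $K$ on the left, we see that $T$ is a differential
operator plus $\tau\partial^{-1}f$ with $f\in\C(x)$. All $\tau f^{(j)}$ are
polynomials, so $f$ is a polynomial. Thus $T\in\C[x][\partial^{\pm1}]$.

Give $x^i\partial^j$ degree $i-j$. Let $\hat{\mathcal A}$ be the ring of
series in $\C[[x]]((\partial^{-1}))$ whose homogeneous components all lie in
$\mathcal A$. It contains all series of order $\le0$. Since $\tau(0)\neq0$,
$$
 \partial^{-1}(x\partial)\partial=x\partial-1\qquad\text{and}\qquad
 \partial^{-1}\big(x\partial^2+(1-\nu)\partial\big)\partial=\mathsf p,
$$
it contains $\partial^{-1}W_\nu[\tau^{-1}]\partial$. Therefore it contains
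$T=\tau\partial^{-1}(\tau^{-2}B_P\tau^2)\partial\tau^{-1}$. As $T$ has
finitely many components, $T\in\mathcal A$.

Now let $L$ have order $m\ge1$ and leading coefficient $\ell(x)$. Fix a large
$d=\deg P$ and put $N=\deg\ell+md$. The expansion of $L_P$ at $x=\infty$ has
the form
$$
 cx^N+\sum_{i<N,\ i-j\le N}c_{ij}x^i\partial^j,\qquad c\ne0 .
$$
Conjugation by powers of $\tau$ and by $\partial$ preserves this form. The
element $\mathsf p^r\mathsf q^s$ is homogeneous of degree $s-r$, and its
highest power of $x$ is $x^r$. Hence
$$
 \iota_P(L)=c\,\mathsf p^N\mathsf q^{2N}+\sum_{r<N,\ s<2N}c'_{rs}\mathsf p^r\mathsf q^s .
$$
For $\varphi\in Aut(\mathcal A)$ the total degree of $\varphi(\iota_P(L))$ in
$\mathsf p,\mathsf q$ is therefore
$N\deg\varphi(\mathsf p)+2N\deg\varphi(\mathsf q)$. It equals $3N$ only if
$\varphi$ is affine. So two operators $\iota_P(L)$ with the same $d$ can be
equivalent only under the five-dimensional group of affine automorphisms.

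The map $P\mapsto\iota_P(L)$ is algebraic. It is injective, because the
coefficient of $\partial^{m-1}$ in $L_P$ determines $P$. The polynomials $P$
depend on $d+1-n$ parameters. For $d+1-n>5$ they cannot be covered by
countably many constructible sets of dimension at most $5$.
\end{proof}

Applying Lemma \ref{orb} to the solutions of Theorem \ref{t1} we obtain
Theorem \ref{t2}. Applying it to the algebras given by Propositions
\ref{dense} and \ref{ops}, for the two choices of $\mathcal T$, we obtain the
two parts of Theorem \ref{t3}.

\begin{thebibliography}{99}

\bibitem{BW} Yu.~Berest, G.~Wilson, Automorphisms and ideals of the Weyl
algebra, Math. Ann. 318 (2000), 127--147.

\bibitem{BL} C.~Birkenhake, H.~Lange, Complex Abelian Varieties, 2nd ed.,
Springer, 2004.

\bibitem{CPP} E.~Colombo, G.P.~Pirola, E.~Previato, Density of elliptic
solitons, J. Reine Angew. Math. 451 (1994), 161--169.

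\bibitem{CB} W.~Crawley-Boevey, Preprojective algebras, differential
operators and a Conze embedding for deformations of Kleinian singularities,
Comment. Math. Helv. 74 (1999), 548--574.

\bibitem{CBH} W.~Crawley-Boevey, M.P.~Holland, Noncommutative deformations of
Kleinian singularities, Duke Math. J. 92 (1998), 605--635.

\bibitem{DM} V.N.~Davletshina, A.E.~Mironov, On commuting ordinary
differential operators with polynomial coefficients corresponding to spectral
curves of genus two, Bull. Korean Math. Soc. 54 (2017), 1669--1675.

\bibitem{D} J.~Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France
96 (1968), 209--242.

\bibitem{EG} P.~Etingof, V.~Ginzburg, Noncommutative del Pezzo surfaces and
Calabi--Yau algebras, arXiv:0709.3593.

\bibitem{FN} H.~Flaschka, A.C.~Newell, Monodromy- and spectrum-preserving
deformations I, Comm. Math. Phys. 76 (1980), 65--116.

\bibitem{GK} S.~Grushevsky, I.~Krichever, Real-normalized differentials and
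the elliptic Calogero--Moser system, arXiv:1108.4211.

\bibitem{GZ} J.~Guo, A.B.~Zheglov, On some questions around Berest's
conjecture, arXiv:2203.13343.

\bibitem{Ha} R.~Hartshorne, Algebraic Geometry, Springer, 1977.

\bibitem{K1} I.M.~Krichever, Commutative rings of ordinary linear
differential operators, Funct. Anal. Appl. 12 (1978), 175--185.

\bibitem{K2} I.M.~Krichever, Elliptic solutions of the
Kadomtsev--Petviashvili equation and integrable systems of particles, Funct.
Anal. Appl. 14 (1980), 282--290.

\bibitem{KN} I.M.~Krichever, S.P.~Novikov, Holomorphic bundles over algebraic
curves and nonlinear equations, Russian Math. Surveys 35:6 (1980), 53--79.

\bibitem{ML} L.~Makar-Limanov, Centralizers of rank one in the first Weyl
algebra, SIGMA 17 (2021), 052.

\bibitem{M} A.E.~Mironov, Self-adjoint commuting ordinary differential
operators, Invent. Math. 197 (2014), 417--431.

\bibitem{MZh} A.E.~Mironov, A.B.~Zheglov, Commuting ordinary differential
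operators with polynomial coefficients and automorphisms of the first Weyl
algebra, arXiv:1503.00485.

\bibitem{Mo} O.I.~Mokhov, Commuting ordinary differential operators of
arbitrary genus and arbitrary rank with polynomial coefficients,
arXiv:1303.4263.

\bibitem{O} V.~Oganesyan, Commuting differential operators of rank 2 with
rational coefficients, arXiv:1608.05146.

\bibitem{Ok} K.~Okamoto, Sur les feuilletages associ\'es aux \'equations du
second ordre \`a points critiques fixes de P.~Painlev\'e, Japan. J. Math. 5
(1979), 1--79.

\bibitem{R} E.M.~Rains, The birational geometry of noncommutative surfaces,
arXiv:1907.11301.

\bibitem{TV} A.~Treibich, J.-L.~Verdier, Solitons elliptiques, The
Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 437--480.

\bibitem{WW} E.T.~Whittaker, G.N.~Watson, A Course of Modern Analysis, 4th
ed., Cambridge University Press, 1927.

\end{thebibliography}
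\end{document}
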